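\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
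\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Noetherianity of the infinite Weil representation]{Topological Noetherianity of the infinite Weil representation and universality of large stabiliser rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the inverse limit of the state spaces of $n$ qubits is topologically Noetherian under the infinite Clifford group. The main step is a universality theorem: if the images of a state under postselected Clifford circuits satisfy a nontrivial polynomial equation of degree $d$, then its stabiliser rank is bounded in terms of $d$ alone. It follows that, for every $r$, the states of stabiliser rank at most $r$ can be recognised on a bounded number of qubits, and are defined by equations whose degrees do not depend on $n$.
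\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Purpose of this paper and main theorems}

This paper is about the equations of states of small stabiliser rank. Let $S_n$ be the space of functions $\F_2^n\to\C$, that is, the state space of $n$ qubits. It carries the Weil representation of the Clifford group $G_n$. The nonzero \emph{stabiliser functions} form the orbit of the delta function $\delta_0$, and the \emph{stabiliser rank} $\chi(\psi)$ is the least number of stabiliser functions with sum $\psi$. This rank governs the cost of classical simulation of quantum circuits \cite{BSS16}. The locus $\chi\leq r$ is the $r$-th secant variety of the stabiliser functions \cite{LS22}.

For a sequence of secant varieties, a basic problem is whether the equations of one member determine those of all larger ones, and in particular whether equations of bounded degree suffice. For $r=1$, equations of degree $6$ were found in \cite{GNW21}. To our knowledge, no bound independent of $n$ was known for any $r\geq 2$. We solve the problem for all $r$, and in fact for every sequence of varieties that is preserved by Clifford gates and postselection; see Corollary~\ref{cor:finite-level}.

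The solution rests on a converse: small stabiliser rank is the \emph{only} reason for a state to satisfy an invariant system of equations of small degree. By a \emph{stabiliser operator} $S_n\to S_k$ we mean a scalar multiple of a map built from Clifford gates, fresh qubits and postselected measurements; see \S\ref{ss:operators}.

\begin{theorem}\label{thm:universal}
For every $d\geq1$ there exists an $r$ with the following property. Let $\psi\in S_n$ satisfy $\chi(\psi)>r$, and let $f$ be a nonzero polynomial of degree at most $d$ on $S_k$, where $n$ and $k$ are arbitrary. Then $f(A\psi)\neq0$ for some stabiliser operator $A:S_n\to S_k$.
\end{theorem}

No assumption is made on the sizes of the amplitudes of $\psi$. In particular, the theorem applies to states that are arbitrarily close to a single stabiliser function.

Our finiteness results are most easily stated in infinite dimensions. Let $S_\infty$ be the space of complex functions on $\bigcup_n\F_2^n$, with its Zariski topology, and let $G_\infty:=\bigcup_nG_n$.

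\begin{theorem}\label{thm:noether}
The space $S_\infty$ is topologically $G_\infty$-Noetherian: it contains no infinite, strictly descending chain of $G_\infty$-stable closed subsets.
\end{theorem}

The results are qualitative. Our proofs give no explicit value for $r$ in Theorem~\ref{thm:universal} and no explicit degree bounds. They concern zero sets rather than ideals, and we only treat qubits.

\subsection{Relations to the literature}

Draisma and Kuttler proved that tensors of bounded border rank are defined in bounded degree \cite{DK14}. Corresponding theorems hold for Pl\"ucker varieties \cite{DE18} and half-spin varieties \cite{CDEST25}, and Draisma proved topological Noetherianity for polynomial functors \cite{Dra19}. We use two devices from this line of work: playing an equation off against its partial derivatives, and deducing equations at a finite level from a chain condition for families closed under contraction. Theorem~\ref{thm:universal} has the same shape as the universality theorems for polynomials and tensors of high strength \cite{KZ20,BDDE22}.

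The proofs of those Noetherianity theorems move an equation around with a connected group. In our case $G_n$ is finite modulo scalars, so this is not possible. Instead, we show that a state of large rank has an image whose amplitudes live at widely separated scales, and we let these scales play the role of infinitesimals. For states of bounded rank we use the tensor restriction theorem of Blatter, Draisma and Rupniewski \cite{BDR}.

On the side of stabiliser rank, the known structural results start from a short decomposition and deduce, for instance, large overlap with a stabiliser function \cite{MT24} or small stabiliser extent \cite{SL26}. We go in the opposite direction and produce an \emph{exact} short decomposition. Our analytic input is the inverse theorem for the Gowers $3$-norm of quantum states \cite{ABD24,BDH24,MT24}, which says that large Gowers norm gives large overlap with a stabiliser function. Such an overlap alone puts no bound on the rank.

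Three further techniques have known sources. The description of Clifford moments by self-dual codes goes back to \cite{NRS01,GNW21}, and Bittel and Leone showed that these moments are controlled by the Gowers norm \cite{BL25}; Proposition~\ref{prop:moments} is a version of these facts, with a direct proof. Random Pauli projections, which occur in Proposition~\ref{prop:decay}, are also used in \cite{SL26}. The regularisation of quadratic polynomials in \S\ref{ss:regular} is standard in higher-order Fourier analysis \cite{GT09}.

Finally, Lovitz and Steffan showed that a long, exponentially increasing sequence of amplitudes forces large stabiliser rank \cite{LS22}. Corollary~\ref{cor:amplitudes} says that, up to stabiliser operators, this criterion detects all states of large rank.

\subsection{Organisation of this paper}

In \S\ref{s:weil} we recall the facts about the Clifford group that we need. In \S\ref{s:approx} we show that states satisfying an invariant equation are well approximated by states of small rank, at every scale. In \S\ref{s:universal} we pass from approximation to equality and prove Theorem~\ref{thm:universal}. In \S\ref{s:varieties} we introduce Clifford varieties and prove Theorem~\ref{thm:noether} and its consequences. In \S\ref{s:euclid} we give two applications in the Euclidean topology.

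\section{Weil representations and the Clifford group}\label{s:weil}

\subsection{The Clifford group}

We give $S_n$ the standard inner product, conjugate-linear in the first argument, with norm $\|\psi\|^2=\sum_x|\psi(x)|^2$ and orthonormal basis $(\delta_x)_{x\in\F_2^n}$. For $a,b\in\F_2^n$ set
\[
 \sX^a\delta_x:=\delta_{x+a},\qquad \sZ^b\delta_x:=(-1)^{b\cdot x}\delta_x.
\]
A \emph{Clifford unitary} is a unitary operator that normalises the group of all $\ii^c\sX^a\sZ^b$. We write $G_n$ for the group of nonzero scalar multiples of Clifford unitaries. It is finite modulo scalars.

A \emph{stabiliser function} is an element of $S_n$ of the form
\begin{equation}\label{eq:stab}
 x\mapsto c\cdot\one_U(x)\,\ii^{\ell(x)}(-1)^{q(x)}.
\end{equation}
Here $c\in\C$, $U$ is an affine subspace, $\ell$ is a linear form whose values are read as the integers $0,1$, and $q$ is a polynomial of degree at most $2$. The nonzero stabiliser functions form the orbit $G_n\delta_0$ \cite{DD03}.

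The locus $\{\chi\leq m\}\subseteq S_n$ is a finite union of linear subspaces. Hence
\[
 a_m(\psi):=\min\{\|\psi-\phi\| : \chi(\phi)\leq m\}
\]
is well defined, and it vanishes precisely when $\chi(\psi)\leq m$. Note that $a_0(\psi)=\|\psi\|$, and that $a_m$ is invariant under Clifford unitaries.

\subsection{Stabiliser operators}\label{ss:operators}

A linear map $A:S_n\to S_k$ is a \emph{stabiliser operator} if its matrix is a stabiliser function on $\F_2^k\times\F_2^n$. Examples are the elements of $G_n$, the Fourier transform, multiplication by a stabiliser function, and, for an affine map $\iota$, the pullback $\iota^*$ and the pushforward $\iota_*:\delta_x\mapsto\delta_{\iota(x)}$.

For $m\leq n$ we identify $\F_2^m$ with the span of the first $m$ basis vectors of $\F_2^n$. We write $\pi_{n,m}:S_n\to S_m$ for restriction and $\tau_{m,n}:S_m\to S_n$ for extension by zero. We use two standard facts; see \cite{DD03,FCYBC04,KS24}. First, stabiliser operators are closed under composition. In particular they send stabiliser functions to stabiliser functions, and do not increase $\chi$. Second, every nonzero stabiliser operator $S_n\to S_k$ can be written as
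\begin{equation}\label{eq:normal}
 g'\circ\tau_{m,k}\circ\pi_{n,m}\circ g\qquad\text{with } g\in G_n,\ g'\in G_k,\ m\leq\min(n,k).
\end{equation}

We call a surjective stabiliser operator a \emph{contraction}. In \eqref{eq:normal} this is the case $m=k$. The image of any other stabiliser operator lies in one of finitely many proper subspaces of $S_k$, and this list of subspaces does not depend on $n$.

\begin{definition}
A subset $\cX\subseteq\bigsqcup_nS_n$ is \emph{stable} if $A\psi\in\cX$ for all $\psi\in\cX$ and all stabiliser operators $A$.
\end{definition}

\subsection{Supports in general position}

\begin{lemma}\label{lm:generic}
Let $\phi_1,\phi_2,\ldots\in S_n$ be nonzero stabiliser functions. There is a Clifford unitary $g$ such that, for every $s$, the support of $g\phi_s$ has codimension at most $s+1$.
\end{lemma}

\begin{proof}
We may assume that $\|\phi_s\|=1$. Choose $g$ uniformly at random modulo phases, and let $c_s$ be the codimension of the support of $g\phi_s$. Then $\sum_x|(g\phi_s)(x)|^4=2^{c_s-n}$. The Clifford unitaries form a $2$-design \cite{DCEL09}, so this sum has the same expectation as for a Haar-random unit vector, namely $2/(2^n+1)$. Thus $\E\,2^{c_s}\leq2$, and $c_s\geq s+2$ has probability at most $2^{-s-1}$. These probabilities add up to at most $1/2$.
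\end{proof}

By \eqref{eq:stab}, the value of $g\phi_s$ at $x$ is then determined by the values at $x$ of $s+3$ polynomials of degree at most $2$.

\subsection{The infinite Weil representation}

We have $S_\infty=\varprojlim_nS_n$ along the maps $\pi_{n,m}$. Its closed subsets are the zero sets of polynomials, each of which involves finitely many values $\psi(x)$. We embed $G_n$ into $G_{n+1}$ by letting it act on the first $n$ variables. Then $G_\infty$ acts on $S_\infty$, and the projection $\pi_{\infty,n}:S_\infty\to S_n$ is $G_n$-equivariant.

\section{Approximation by functions of small rank}\label{s:approx}

\subsection{The inverse theorem}

For a unit vector $\psi\in S_n$ define
\[
 \gamma(\psi):=2^{-n}\sum_{a,b\in\F_2^n}|\ip{\psi}{\sX^a\sZ^b\psi}|^4.
\]
This is the eighth power of the Gowers $3$-norm of $\psi$, in the normalisation of \cite{ABD24}. We only need the qualitative form of the inverse theorem.

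\begin{theorem}[{\cite[Theorem 1.3]{ABD24}; see also \cite{BDH24,MT24}}]\label{thm:inverse}
For every $\gamma_0>0$ there is an $\alpha<1$ such that, for all $n$, every unit vector $\psi\in S_n$ with $\gamma(\psi)\geq\gamma_0$ satisfies $a_1(\psi)\leq\alpha$.
\end{theorem}

\subsection{Moments of a random stabiliser operator}

We write a form $f$ of degree $d$ on $S_k$ as
\[
 f(v)=\sum_{u^1,\ldots,u^d\in\F_2^k}F(u^1,\ldots,u^d)\,v(u^1)\cdots v(u^d)
\]
with $F$ symmetric, and set $\|f\|^2:=\sum|F(u^1,\ldots,u^d)|^2$.

For $m\geq1$, let $Q(z)=\sum_ja_jz_j+2\sum_{j<l}b_{jl}z_jz_l\in\Z/4\Z$ for $z\in\{0,1\}^{k+n+m}$, where the $a_j\in\Z/4\Z$ and $b_{jl}\in\{0,1\}$ are independent and uniformly random. Define a random stabiliser operator $\Pi_m:S_n\to S_k$ by
\[
 (\Pi_m\psi)(u):=2^{-m/2}\sum_{x\in\F_2^n}\sum_{y\in\F_2^m}\ii^{Q(u,x,y)}\psi(x).
\]

\begin{proposition}\label{prop:moments}
There is a constant $C=C(k,d)$ such that, for every unit vector $\psi\in S_n$ and every form $f$ of degree $d\geq1$ on $S_k$, the limit below exists and
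\[
 \Bigl|\lim_{m\to\infty}\E|f(\Pi_m\psi)|^2-d!\,\|f\|^2\Bigr|\leq C\,\gamma(\psi)^{1/4}\,\|f\|^2.
\]
\end{proposition}

\begin{proof}
Expanding $|f(\Pi_m\psi)|^2$ gives $2^{-md}$ times a sum over binary matrices with $2d$ columns $z^s=(u^s,x^s,y^s)$. Let $w_j\in\F_2^{2d}$ be the rows of such a matrix, and put
\[
 \theta(w):=w_1+\cdots+w_d-w_{d+1}-\cdots-w_{2d}\in\Z/4\Z.
\]
The expectation of the phase attached to the matrix is $1$ if $\theta(w_j)=0$ and $w_j\cdot w_l=0$ for all $j$ and $l$, and it is $0$ otherwise. Since $\theta(w+w')=\theta(w)+\theta(w')+2\,w\cdot w'$, the condition says that $\theta$ vanishes on the row space.

Call a subspace of $\F_2^{2d}$ \emph{singular} if $\theta$ vanishes on it. A singular subspace is self-orthogonal, so its dimension is at most $d$. Fix the rows belonging to $u$ and $x$. The number of admissible choices for the remaining $m$ rows, divided by $2^{md}$, tends to the number of $d$-dimensional singular subspaces that contain the fixed rows. So the limit equals $\sum_Tc_T\Lambda_T$, where $T$ runs over the $d$-dimensional singular subspaces and
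\begin{align*}
 c_T&:=\sum_{u\in T^k}F(u^1,\ldots,u^d)\,\ol{F(u^{d+1},\ldots,u^{2d})},\\
 \Lambda_T&:=\sum_{x\in T^n}\psi(x^1)\cdots\psi(x^d)\,\ol{\psi(x^{d+1})\cdots\psi(x^{2d})}.
\end{align*}
Here $T^k$ is the set of matrices with $k$ rows, all in $T$. By Cauchy--Schwarz, $|c_T|\leq(\sum|F|)^2\leq2^{kd}\|f\|^2$.

Choose a set $I$ of $d$ coordinates on which $T$ projects bijectively. Then $T$ is the graph of a $d\times d$ matrix $M$, and self-orthogonality gives $M^{-1}=M^{\mathsf T}$. If $M$ is a permutation matrix, then $T$ is spanned by the indicator vectors of the pairs in a perfect matching. Singularity means that each pair joins $\{1,\ldots,d\}$ to $\{d+1,\ldots,2d\}$. There are $d!$ such subspaces, and each has $\Lambda_T=1$ and $c_T=\|f\|^2$. It remains to prove that $|\Lambda_T|\leq\gamma(\psi)^{1/4}$ for all other $T$.

For such a $T$, some row $o$ of $M$ has a support $R\subseteq I$ with $|R|\geq2$. Let $U$ be the unitary operator on $S_n^{\otimes d}$ given by $\delta_v\mapsto\delta_{Mv}$ for $v\in(\F_2^n)^d$. Then $\Lambda_T=\ip{\Phi'}{U\Phi}$, where $\Phi$ and $\Phi'$ are tensor products of $d$ factors, each equal to $\psi$ or $\ol\psi$. Let $\rho$ be the reduced density matrix of $U\Phi$ on the tensor factor $o$, and let $\psi'$ be the corresponding factor of $\Phi'$. Then
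\[
 |\Lambda_T|^2\leq\ip{\psi'}{\rho\psi'}\leq(\tr\rho^2)^{1/2}.
\]
Because $M^{-1}=M^{\mathsf T}$, conjugation by $U$ turns $\sX^a\sZ^b$ on the factor $o$ into the product of copies of $\sX^a\sZ^b$ on all factors in $R$. The matrix $\sX^a\sZ^b$ is real, so its expectation values in $\psi$ and $\ol\psi$ have the same absolute value. Expanding $\rho$ in the orthogonal basis $(\sX^a\sZ^b)$, we find
\[
 \tr\rho^2=2^{-n}\sum_{a,b}|\tr(\rho\,\sX^a\sZ^b)|^2=2^{-n}\sum_{a,b}|\ip{\psi}{\sX^a\sZ^b\psi}|^{2|R|}\leq\gamma(\psi).\qedhere
\]
\end{proof}

\subsection{Approximation at every scale}

If $\psi$ lies in a stable set, then the error of an approximation to $\psi$ need not lie in that set. However, the error can be cut into pieces that do, up to terms of smaller rank.

\begin{proposition}\label{prop:decay}
Let $\cX$ be a stable set, and assume that there is an $\alpha<1$ with $a_1(\psi)\leq\alpha\|\psi\|$ for all $\psi\in\cX$. Then for every $m\geq0$ and $\epsilon>0$ there is an $m'$ such that
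\[
 a_{m'}(\psi)\leq\epsilon\,a_m(\psi)\qquad\text{for all }\psi\in\cX.
\]
\end{proposition}

\begin{proof}
We prove the following claim by induction on $m$: for every $\beta>\alpha$ there is an $r$ such that $a_r(\psi-\phi)\leq\beta\|\psi-\phi\|$ whenever $\psi\in\cX$ and $\chi(\phi)\leq m$. For $m=0$ we can take $r=1$.

Let $m\geq1$. Choose $\beta'\in(\alpha,\beta)$ and $t$ with $\beta'^2+2^{-t}\leq\beta^2$, and let $r'$ be the number that the claim provides for $m-1$ and $\beta'$. After applying a Clifford unitary, we may assume that $\phi=c\delta_0+\phi'$ with $\chi(\phi')\leq m-1$. Put $\eta:=\psi-\phi$. Averaging over all linear maps $\lambda:\F_2^n\to\F_2^t$, we find one for which
\[
 \sum_{x\neq0,\ \lambda(x)=0}|\eta(x)|^2\leq2^{-t}\|\eta\|^2.
\]
For $s\in\F_2^t\setminus\{0\}$, let $P_s$ be multiplication by the indicator function of $\lambda^{-1}(s)$. It kills $\delta_0$, so $P_s\eta=P_s\psi-P_s\phi'$, where $P_s\psi\in\cX$ and $\chi(P_s\phi')\leq m-1$. Hence there is a $\sigma_s$ of rank at most $r'$ with $\|P_s\eta-\sigma_s\|\leq\beta'\|P_s\eta\|$. Replacing $\sigma_s$ by $P_s\sigma_s$ increases neither the rank nor the error, and makes the errors for different $s$ orthogonal. The function $\sigma:=\eta(0)\delta_0+\sum_{s\neq0}\sigma_s$ has rank at most $r:=2^tr'+1$, and
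\[
 \|\eta-\sigma\|^2\leq(2^{-t}+\beta'^2)\|\eta\|^2\leq\beta^2\|\eta\|^2.
\]
This proves the claim.

Now fix $\beta\in(\alpha,1)$ and take for $\phi$ a best approximation to $\psi$ of rank at most $m$. We obtain $a_{m+r}(\psi)\leq\beta a_m(\psi)$, with $r$ independent of $\psi$. Iterating this gives the proposition.
\end{proof}

\section{Universality of large stabiliser rank}\label{s:universal}

In this section we prove Theorem~\ref{thm:universal}. The argument runs as follows. If the rank is unbounded on a set as in Proposition~\ref{prop:decay}, then the approximation errors of its elements keep shrinking without becoming zero. By restricting to a suitable subspace and taking a Fourier transform, we turn these errors into amplitudes at $d$ widely separated scales. Each scale then lets us remove one derivative from the nonzero constant $d$-th derivative of an equation, until we reach a point where the equation itself does not vanish.

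\subsection{Separated functions}

For $h\in S_d$ and $1\leq l\leq d$, let $\mu_l(h)$ be the maximum of $|h|$ on $\F_2^l\setminus\F_2^{l-1}$.

\begin{definition}
Let $K\geq1$. A function $h\in S_d$ is \emph{$K$-separated} if $\mu_d(h)>0$ and $\mu_l(h)\geq K\mu_{l+1}(h)$ for $1\leq l<d$.
\end{definition}

\begin{proposition}\label{prop:zoom}
Let $h\in S_d$ be $2^{4d+4}$-separated, and let $f$ be a nonzero form of degree $d$ on $S_d$. Then $f(Ah)\neq0$ for some stabiliser operator $A:S_d\to S_d$.
\end{proposition}

\begin{proof}
Let $D_j(v)\in(S_d^*)^{\otimes j}$ be the $j$-th derivative of $f$ at $v$, with the Euclidean norm. We write $D_j(v)[w^t]$ for its contraction with $t$ copies of $w$. Then
\begin{equation}\label{eq:taylor}
 D_j(v+w)=\sum_{t\geq0}\frac1{t!}D_{j+t}(v)[w^t],\qquad \|D_{j+t}(v)[w^t]\|\leq\|D_{j+t}(v)\|\,\|w\|^t.
\end{equation}
Put $\kappa:=2^{-2d-2}$ and $\rho_l:=2^d\mu_l(h)$, so that $0<\rho_{l+1}\leq\kappa^2\rho_l$.

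For $l=0,\ldots,d$ we construct a polynomial $Q_l$ of degree at most $2$ on $\F_2^l$ and a linear map $M_l:\F_2^l\to\F_2^d$ such that the vector
\[
 v_l:=\sum_{z\in\F_2^l}h(z)(-1)^{Q_l(z)}\delta_{M_lz}
\]
has the following properties, where $j:=d-l$:
\begin{enumerate}
\item $N_l:=\|D_j(v_l)\|>0$; and
\item if $l<d$, then $\|D_i(v_l)\|\,\rho_{l+1}^{\,i-j}\leq\kappa N_l$ for all $i>j$.
\end{enumerate}
This suffices, since $v_d=Ah$ for a stabiliser operator $A$, and $N_d=|f(v_d)|$. For $l=0$ both properties hold, because $D_d$ is a nonzero constant and the higher derivatives vanish.

Suppose that $Q_l$ and $M_l$ have been constructed for some $l<d$, and write $\rho:=\rho_{l+1}$. Choose $a\in\F_2^l$, $b\in\F_2^d$ and $c\in\F_2$ independently and uniformly, and set
\[
 Q_{l+1}(z,t):=Q_l(z)+t(a\cdot z+c),\qquad M_{l+1}(z,t):=M_lz+tb.
\]
Then $v_{l+1}=v_l+w$, where
\[
 w=\sum_{z\in\F_2^l}h(z,1)(-1)^{Q_l(z)+a\cdot z+c}\,\delta_{M_lz+b}.
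\]
We always have $\|w\|\leq\rho$. Averaging over $c$ and $a$ removes all cross terms, and each $M_lz+b$ is uniformly distributed. Therefore
\[
 \E\,\|D_{j-1}(v_l)+D_j(v_l)[w]\|^2=\|D_{j-1}(v_l)\|^2+2^{-d}N_l^2\sum_{z\in\F_2^l}|h(z,1)|^2\geq(4\kappa\rho N_l)^2.
\]
Fix a choice of $a,b,c$ for which the norm on the left is at least $4\kappa\rho N_l$. By \eqref{eq:taylor} and property (2),
\[
 N_{l+1}\geq4\kappa\rho N_l-\kappa\rho N_l\sum_{t\geq2}\frac1{t!}\geq3\kappa\rho N_l>0.
\]
In the same way, $\|D_i(v_{l+1})\|\rho^{i-j}\leq N_l\sum_{t\geq0}1/t!\leq3N_l$ for all $i\geq j$. So if $l+1<d$, then for all $i\geq j$ we have
\[
 \|D_i(v_{l+1})\|\,\rho_{l+2}^{\,i-(j-1)}\leq3\kappa^2\rho N_l\leq\kappa N_{l+1}.
\]
This is property (2) for $l+1$.
\end{proof}

\subsection{Regular lists of polynomials}\label{ss:regular}

The \emph{rank} of a polynomial $q$ of degree at most $2$ on $\F_2^n$ is the rank of its polar form $B_q(x,x'):=q(x+x')+q(x)+q(x')+q(0)$. If this rank is $\rho$, then $q$ is a function of $\rho+1$ linear forms, and $|\E_x(-1)^{q(x)}|\leq2^{-\rho/2}$. In this subsection and the next we also use the normalised norm $\|\eta\|_2:=(\E_x|\eta(x)|^2)^{1/2}$.

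Fix a sequence $(n_j)_{j\geq1}$ of integers and a nonprincipal ultrafilter on the indices $j$. The phrase ``for most $j$'', all limits, and the symbol $o(1)$ refer to this ultrafilter. A \emph{polynomial sequence} $q$ consists of a polynomial of degree at most $2$ on $\F_2^{n_j}$ for each $j$. We suppress $j$ from the notation where possible.

\begin{definition}
A finite list $\xi=(\xi_1,\ldots,\xi_L)$ of polynomial sequences is \emph{regular} if its members can be divided into \emph{linear} members, which consist of linear forms, and \emph{quadratic} members, in such a way that
\begin{enumerate}
\item each nontrivial $\F_2$-linear combination of the linear members is nonzero for most $j$; and
\item the rank of each nontrivial $\F_2$-linear combination of the quadratic members tends to infinity.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lm:extend}
Given a regular list and a polynomial sequence $q$, one can append finitely many members so as to obtain a regular list of which $q$ is a function for most $j$.
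\end{lemma}

\begin{proof}
If the rank of $q+q'$ tends to infinity for every combination $q'$ of the quadratic members, including $q'=0$, then append $q$ as a quadratic member. Otherwise some $q+q'$ has rank at most a constant $\rho$ for most $j$, and is then a function of $\rho+1$ linear forms. Go through these $\rho+1$ sequences of linear forms in turn. Append each of them, unless for most $j$ it equals a combination of the linear members already present.
\end{proof}

For each $j$, a list of length $L$ defines a map $\xi:\F_2^{n_j}\to\F_2^L$. The next lemma shows that, for a regular list, this map has affine sections on which a given error term stays small.

\begin{lemma}\label{lm:section}
Let $\xi$ be a regular list of length $L$. For most $j$ the following hold.
\begin{enumerate}
\item Every function $H$ on $\F_2^L$ satisfies $0.99\,\|H\|_2\leq\|H\circ\xi\|_2\leq1.01\,\|H\|_2$.
\item For every function $\eta$ on $\F_2^{n_j}$ there is an affine map $\iota:\F_2^L\to\F_2^{n_j}$ with $\xi\circ\iota=\id$ and $\|\eta\circ\iota\|_2\leq2\|\eta\|_2$.
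\end{enumerate}
\end{lemma}

\begin{proof}
A nontrivial combination $q$ of the members of $\xi$ is a nonzero linear form or has rank tending to infinity, so $\E(-1)^q=o(1)$. By Fourier inversion, every fibre of $\xi$ has density $(1+o(1))2^{-L}$. This gives (1).

For (2), let $\iota$ be a uniformly random affine map, and let $\mathcal E$ be the event $\xi\circ\iota=\id$. Fix $y\in\F_2^L$ and $x\in\F_2^{n_j}$, and condition on $\iota(y)=x$. Then $\iota(y+v)=x+\sum_av_am_a$, where $m_1,\ldots,m_L$ are independent uniform vectors, and
\[
 \xi_s(\iota(y+v))=\xi_s(x)+\sum_av_a\bigl(\xi_s(x+m_a)+\xi_s(x)\bigr)+\sum_{a<a'}v_av_{a'}B_{\xi_s}(m_a,m_{a'}).
\]
So $\mathcal E$ holds if and only if $\xi(x)=y$ and the $m_a$ solve the system
\begin{align*}
 \xi_s(x+m_a)+\xi_s(x)&=\one[s=a]&&\text{for all $s$ and $a$,}\\
 B_{\xi_s}(m_a,m_{a'})&=0&&\text{for all quadratic members $\xi_s$ and all $a<a'$.}
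\end{align*}
Let $N$ be the number of these equations. A nontrivial combination of their left-hand sides is a polynomial of degree at most $2$ in $(m_1,\ldots,m_L)$. If it involves only linear members, then it is a nonzero linear form. Otherwise, one of the $L^2$ blocks of its polar form is a nontrivial combination of the forms $B_{\xi_s}$ of the quadratic members. Its rank then tends to infinity, uniformly in $x$. By Fourier inversion,
\[
 \Pr(\mathcal E\mid\iota(y)=x)=(1+o(1))\,2^{-N}\,\one[\xi(x)=y],
\]
uniformly in $x$ and $y$. Since $\iota(y)$ is uniformly distributed, we get $\Pr(\mathcal E)=(1+o(1))2^{-N-L}$ and
\[
 \E\bigl(\|\eta\circ\iota\|_2^2\,\one_{\mathcal E}\bigr)=(1+o(1))\,2^{-N}\,\E_y\E_x|\eta(x)|^2\,\one[\xi(x)=y]=(1+o(1))\,2^{-N-L}\|\eta\|_2^2.
\]
The error terms are uniform in $\eta$. Hence some $\iota$ in $\mathcal E$ is as required.
\end{proof}

\subsection{Large rank produces separated functions}

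\begin{proposition}\label{prop:separated}
Let $\cX$ be a stable set, and assume that there is an $\alpha<1$ with $a_1(\psi)\leq\alpha\|\psi\|$ for all $\psi\in\cX$. If $\chi$ is unbounded on $\cX$, then for all $d\geq1$ and $K\geq1$ the set $\cX$ contains a $K$-separated function $h\in S_d$.
\end{proposition}

\begin{proof}
Choose $\psi_j\in\cX\cap S_{n_j}$ with $\chi(\psi_j)\geq j$. For each $m\geq1$, choose a best approximation to $\psi_j$ of rank at most $m$, and write it as a linear combination of $m$ nonzero stabiliser functions. List these functions for $m=1,2,\ldots$ in succession, and apply Lemma~\ref{lm:generic} to the list. After replacing $\psi_j$ by its image under a Clifford unitary, we obtain polynomial sequences $q_1,q_2,\ldots$ with this property: for every $m$, the best approximation of rank at most $m$ is a function of an initial segment of $q_1,q_2,\ldots$, whose length does not depend on $j$.

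Apply Lemma~\ref{lm:extend} to $q_1,q_2,\ldots$ in turn, starting from the empty list. This yields a list $\xi_1,\xi_2,\ldots$ whose finite initial segments are regular, and such that each $q_s$ is a function of a fixed initial segment for most $j$.

Let $b_L$, which depends on $j$, be the distance in the norm $\|\cdot\|_2$ from $\psi_j$ to the space of functions of $\xi_1,\ldots,\xi_L$. Every such function is a linear combination of the $2^L$ stabiliser functions $(-1)^{\sum_sc_s\xi_s}$. So
\[
 b_L\geq2^{-n_j/2}a_{2^L}(\psi_j)>0\qquad\text{for }j>2^L.
\]
Conversely, for every $m$ there is an $L'$ with $b_{L'}\leq2^{-n_j/2}a_m(\psi_j)$ for most $j$. Proposition~\ref{prop:decay} now shows that, for every $L$ and $\epsilon>0$, there is an $L'$ with $b_{L'}\leq\epsilon b_L$ for most $j$. We can therefore choose $0=L_1<L_2<\cdots<L_{2d}$ such that the numbers $\beta_i:=b_{L_i}$ satisfy, for most $j$,
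\begin{equation}\label{eq:scales}
 0<\beta_{i+1}\leq\frac{\beta_i}{10K\,2^{L_i}}\qquad(1\leq i<2d).
\end{equation}
Put $L:=L_{2d}$ and $\xi:=(\xi_1,\ldots,\xi_L)$. Fix one index $j$ for which \eqref{eq:scales} and the conclusions of Lemma~\ref{lm:section} hold, and write $\psi:=\psi_j$.

Let $H$ be a function on $\F_2^L$ with $\|\psi-H\circ\xi\|_2=\beta_{2d}$. Lemma~\ref{lm:section}(2), applied to $\eta=\psi-H\circ\xi$, gives an affine map $\iota$ such that $\zeta:=\psi\circ\iota$ satisfies $\|\zeta-H\|_2\leq2\beta_{2d}$. Let $t_i$ be the distance in $\|\cdot\|_2$ from $\zeta$ to the functions of the first $L_i$ coordinates. Then $t_{2d}=0$.

For $i<2d$ we have $\beta_{2d}\leq\beta_i/10$. So the distance from $H\circ\xi$ to the functions of $\xi_1,\ldots,\xi_{L_i}$ lies between $0.9\beta_i$ and $1.1\beta_i$. By Lemma~\ref{lm:section}(1) and the triangle inequality,
\begin{equation}\label{eq:tails}
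 \beta_i/2\leq t_i\leq2\beta_i\qquad(1\leq i<2d).
\end{equation}

Let $\widehat\zeta(u):=\E_y\zeta(y)(-1)^{u\cdot y}$. By Parseval's identity, $t_i^2=\sum_{u\notin\F_2^{L_i}}|\widehat\zeta(u)|^2$. For $1\leq l\leq d$, the estimates \eqref{eq:scales} and \eqref{eq:tails} give $t_{2l-1}^2-t_{2l}^2\geq\beta_{2l-1}^2/16$. Hence there is a vector
\[
 u_l\in\F_2^{L_{2l}}\setminus\F_2^{L_{2l-1}}\qquad\text{with}\qquad|\widehat\zeta(u_l)|\geq2^{-L_{2l}/2}\beta_{2l-1}/4>0.
\]
Define $h\in S_d$ by $h(z):=\widehat\zeta(z_1u_1+\cdots+z_du_d)$. It is obtained from $\psi$ by a pullback, a Fourier transform and another pullback, so it lies in $\cX$.

We have $\mu_l(h)\geq|\widehat\zeta(u_l)|>0$ for all $l$. If $l<d$ and $z\in\F_2^{l+1}\setminus\F_2^l$, then $\sum_sz_su_s\notin\F_2^{L_{2l+1}}$. Consequently
\[
 \mu_{l+1}(h)\leq t_{2l+1}\leq2\beta_{2l+1}\leq\frac{\beta_{2l-1}}{5K\,2^{L_{2l}}}\leq\frac{\mu_l(h)}{K},
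\]
and $h$ is $K$-separated.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}

Let $\cX$ be the set of all $\psi$ for which there is a nonzero form $f$ of degree $d$ on $S_d$ with $f(A\psi)=0$ for every stabiliser operator $A$ with target $S_d$. This set is stable.

If $\psi\in\cX$ is a unit vector, then the limit in Proposition~\ref{prop:moments} is zero, so $\gamma(\psi)\geq(d!/C(d,d))^4$. By Theorem~\ref{thm:inverse}, the set $\cX$ satisfies the hypothesis of Proposition~\ref{prop:separated}. By Proposition~\ref{prop:zoom}, it contains no $2^{4d+4}$-separated function in $S_d$. Hence $\chi$ is bounded on $\cX$, say by $r$.

Now suppose that $f$ is a nonzero polynomial of degree at most $d$ on $S_k$, and that $f(A\psi)=0$ for all stabiliser operators $A:S_n\to S_k$. We show that $\psi\in\cX$. Scalar multiples of stabiliser operators are stabiliser operators, so we may replace $f$ by a nonzero homogeneous component, say of degree $e$. A monomial of $f$ involves the values at no more than $d$ points of $\F_2^k$, and these lie in the image of an affine map $\iota:\F_2^d\to\F_2^k$. The image of $\iota_*$ consists of all functions supported on $\iota(\F_2^d)$, so $f\circ\iota_*\neq0$. Thus $v\mapsto v(0)^{d-e}f(\iota_*v)$ is a nonzero form of degree $d$ on $S_d$ that vanishes on all images of $\psi$. So $\psi\in\cX$, and $\chi(\psi)\leq r$. \qed

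\begin{remark}
Pullbacks along affine maps would not suffice in Theorem~\ref{thm:universal}. All pullbacks to $\F_2$ of a function with values in $\{\pm1\}$ satisfy $v(0)^2=v(1)^2$. But such functions have unbounded rank: there are $2^{2^n}$ of them, whereas $\{\chi\leq r\}$ is a union of $2^{O(rn^2)}$ subspaces, each containing at most $2^r$ of them.
\end{remark}

\section{Clifford varieties and applications}\label{s:varieties}

\begin{definition}[Clifford variety]
A \emph{Clifford variety} is a sequence $X=(X_n)_{n\geq0}$ of Zariski-closed subsets $X_n\subseteq S_n$ such that every contraction $S_n\to S_k$ maps $X_n$ into $X_k$. It is \emph{proper} if $X_k\neq S_k$ for some $k$.
\end{definition}

\begin{example}
For every $r$, the loci $\{\chi\leq r\}$ form a Clifford variety. Any set of states generates a Clifford variety, by taking the Zariski closures of its images under contractions. Intersections, finite unions and joins of Clifford varieties are again Clifford varieties.
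\end{example}

\begin{proposition}\label{prop:bounded}
The stabiliser rank is bounded on every proper Clifford variety.
\end{proposition}

\begin{proof}
Suppose that $X_k\neq S_k$. Choose a nonzero polynomial $f$ that vanishes on $X_k$ and on the finitely many proper subspaces of $S_k$ from \S\ref{ss:operators}. Then $f(A\psi)=0$ for all $\psi\in X_n$ and all stabiliser operators $A:S_n\to S_k$, surjective or not. Now apply Theorem~\ref{thm:universal}.
\end{proof}

We will use the following special case of the restriction theorem for polynomial generic representations. It concerns the functor that sends an $\F_2$-vector space $V$ to the direct sum of $V\otimes V$ and $N$ copies of the space of polynomial functions of degree at most $2$ on $V^*$.

\begin{theorem}[{\cite[\S1.6]{BDR}}]\label{thm:wqo}
Fix $N$. For each $j\geq1$, let $\Delta_j$ consist of a bilinear form and $N$ polynomial functions of degree at most $2$ on $\F_2^{n_j}$. Then there are $j<j'$ and a linear map $\iota:\F_2^{n_j}\to\F_2^{n_{j'}}$ with $\iota^*\Delta_{j'}=\Delta_j$.
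\end{theorem}

By Ramsey's theorem, there is even an infinite set of indices in which every pair $j<j'$ has this property.

\begin{theorem}[Noetherianity of Clifford varieties]\label{thm:chain}
There is no infinite, strictly descending chain $X^1\supsetneq X^2\supsetneq\cdots$ of Clifford varieties.
\end{theorem}

\begin{proof}
Suppose that there is one. After dropping $X^1$, Proposition~\ref{prop:bounded} gives an $r\geq1$ such that $\chi\leq r$ on all members of the chain. Choose $\psi_j\in X^j_{n_j}\setminus X^{j+1}_{n_j}$. Using Lemma~\ref{lm:generic}, we may assume that
\[
 \psi_j=\sum_{s=1}^rc_{j,s}\phi_{j,s},
\]
where each $\phi_{j,s}$ is of the form \eqref{eq:stab} with $c=1$, and with $U$ the common zero set of $r+1$ affine functions, some of which may be zero.

Let $\Delta_j$ consist of the $r(r+3)$ polynomials that describe $\phi_{j,1},\ldots,\phi_{j,r}$, together with the dot product on $\F_2^{n_j}$. Let $J$ be an infinite set of indices as above. For $j<j'$ in $J$, the map $\iota$ from Theorem~\ref{thm:wqo} preserves the dot product, so it is injective. Hence $\iota^*$ is a contraction, and it sends $\phi_{j',s}$ to $\phi_{j,s}$ for all $s$.

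Consider the closed sets
\[
 Y_j:=\Bigl\{c\in\C^r:\sum_sc_s\phi_{j,s}\in X^j_{n_j}\Bigr\}.
\]
If $j<j'$ in $J$ and $c\in Y_{j'}$, then applying $\iota^*$ shows that $\sum_sc_s\phi_{j,s}$ lies in $X^{j'}_{n_j}\subseteq X^{j+1}_{n_j}$. So $Y_{j'}\subseteq Y_j$, and the point $(c_{j,s})_s$ of $Y_j$ does not lie in $Y_{j'}$. Thus $(Y_j)_{j\in J}$ is an infinite, strictly descending chain of closed subsets of $\C^r$, contradicting Hilbert's basis theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noether}]
For a $G_\infty$-stable closed subset $Z\subseteq S_\infty$, let $Z_n$ be the closure of $\pi_{\infty,n}(Z)$. The sets $Z_n$ are $G_n$-stable and are mapped into each other by the restrictions $\pi_{n,m}$. By \eqref{eq:normal} they form a Clifford variety. Each equation of $Z$ involves finitely many coordinates, so $Z=\bigcap_n\pi_{\infty,n}^{-1}(Z_n)$. A strictly descending chain of such sets $Z$ therefore gives a strictly descending chain of Clifford varieties, and Theorem~\ref{thm:chain} applies.
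\end{proof}

\begin{corollary}\label{cor:finite-level}
For every Clifford variety $X$ there is a $k$ such that, for all $n\geq k$,
\[
 X_n=\{\psi\in S_n:A\psi\in X_k\text{ for all contractions }A:S_n\to S_k\}.
\]
In particular, the $X_n$ are zero sets of polynomials whose degrees are bounded independently of $n$.
\end{corollary}

\begin{proof}
For each $k$, let $X^{[k]}_n$ be the right-hand side if $n\geq k$, and $X_n$ if $n<k$. By \eqref{eq:normal}, a contraction $S_n\to S_m$ factors into contractions through $S_l$ whenever $m\leq l\leq n$. It follows that each $X^{[k]}$ is a Clifford variety and that $X^{[k]}\supseteq X^{[k+1]}\supseteq X$. Since $X^{[k]}_n=X_n$ for $n\leq k$, the intersection of this chain is $X$. By Theorem~\ref{thm:chain}, we have $X=X^{[k]}$ for some $k$. Finally, $X_k$ is defined by finitely many polynomials, and composing these with linear maps does not raise their degrees.
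\end{proof}

Applied to the loci $\{\chi\leq r\}$, this solves the problem from the introduction.

\begin{corollary}\label{cor:rank}
For every $r$ there are numbers $k$ and $D$ such that the following hold.
\begin{enumerate}
\item If $n\geq k$ and $\psi\in S_n$ has stabiliser rank greater than $r$, then so does its image under some contraction $S_n\to S_k$.
\item For every $n$, the states in $S_n$ of stabiliser rank at most $r$ form the zero set of polynomials of degree at most $D$.
\end{enumerate}
\end{corollary}

\section{Universality in the Euclidean topology}\label{s:euclid}

Theorem~\ref{thm:universal} says that the images of states of unbounded rank are Zariski dense. We close with two statements about the actual sizes of their amplitudes. Both follow from the next lemma.

\begin{lemma}\label{lm:avoid}
For all $k$ and $\epsilon\in(0,1)$ there is an $\alpha<1$ with the following property. If $\psi\in S_n$, and there is a unit vector $v\in S_k$ such that
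\begin{equation}\label{eq:avoid}
 |\ip{v}{A\psi}|^2\leq(1-\epsilon)\|A\psi\|^2\qquad\text{for all stabiliser operators }A:S_n\to S_k,
\end{equation}
then $a_1(\psi)\leq\alpha\|\psi\|$.
\end{lemma}

\begin{proof}
We may assume that $\|\psi\|=1$. The dimension $\nu$ of the space of forms of degree $d$ on $S_k$ is a polynomial in $d$, so we can fix a $d$ with $3\nu(1-\epsilon)^d<1$. If $f_1,\ldots,f_\nu$ is an orthonormal basis of this space, then $\|w\|^{2d}=\sum_s|f_s(w)|^2$. The form $f:=\ip{v}{\cdot}^d$ has norm $1$, and \eqref{eq:avoid} gives
\[
 \E|f(\Pi_m\psi)|^2\leq(1-\epsilon)^d\sum_s\E|f_s(\Pi_m\psi)|^2.
\]
If $C(k,d)\gamma(\psi)^{1/4}\leq d!/2$, then Proposition~\ref{prop:moments} turns this into $d!/2\leq(1-\epsilon)^d\nu\cdot3d!/2$, contrary to the choice of $d$. So $\gamma(\psi)$ is bounded below in terms of $k$ and $\epsilon$, and Theorem~\ref{thm:inverse} applies.
\end{proof}

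The first statement says that a single copy of any state of large \emph{approximate} stabiliser rank is a universal resource for postselected Clifford circuits.

\begin{theorem}\label{thm:approx}
For all $k$ and $\epsilon,\theta\in(0,1)$ there is an $r$ such that the following holds. If $\psi\in S_n$ is a unit vector with $a_r(\psi)>\theta$, then for every unit vector $v\in S_k$ there is a stabiliser operator $A$ with $|\ip{v}{A\psi}|^2>(1-\epsilon)\|A\psi\|^2$.
\end{theorem}

\begin{proof}
The vectors $\psi$ that satisfy \eqref{eq:avoid} for some $v$ form a stable set. By Lemma~\ref{lm:avoid} and Proposition~\ref{prop:decay} with $m=0$, there is an $r$ such that $a_r(\psi)\leq\theta\|\psi\|$ on this set.
\end{proof}

Say that a function has a \emph{doubling sequence} of length $p$ if it takes nonzero values $c_1,\ldots,c_p$ with $|c_{s+1}|\geq2|c_s|$ for all $s<p$. Lovitz and Steffan proved that such a function has stabiliser rank at least $p/(4\log_2p)$ when $p\geq2$ \cite[\S3.2]{LS22}. Our second statement is a converse.

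\begin{corollary}\label{cor:amplitudes}
For every $p\geq2$ there is an $r$ such that every $\psi$ with $\chi(\psi)>r$ has an image under a stabiliser operator with a doubling sequence of length $p$.
\end{corollary}

\begin{proof}
Let $\cX$ be the stable set of all $\psi$ without such an image. Choose $k$ with $2^k\geq p$, and a unit vector $v\in S_k$ with $p$ nonzero values, each three times the previous one. For $\epsilon$ small enough, every $w\in S_k$ with $|\ip{v}{w}|^2>(1-\epsilon)\|w\|^2$ has a doubling sequence of length $p$. So all elements of $\cX$ satisfy \eqref{eq:avoid}, and by Lemma~\ref{lm:avoid} the set $\cX$ satisfies the hypothesis of Proposition~\ref{prop:separated}. A $2$-separated function in $S_p$ has a doubling sequence of length $p$, so it does not lie in $\cX$. Hence $\chi$ is bounded on $\cX$.
\end{proof}

\begin{thebibliography}{CDEST25}

\bibitem[ABD24]{ABD24}
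S.~Arunachalam, S.~Bravyi and A.~Dutt, \emph{A note on polynomial-time tolerant testing stabilizer states}, arXiv:2410.22220.

\bibitem[BDH24]{BDH24}
Z.~Bao, P.~van Dordrecht and J.~Helsen, \emph{Tolerant testing of stabilizer states with a polynomial gap via a generalized uncertainty relation}, arXiv:2410.21811.

\bibitem[BDDE22]{BDDE22}
A.~Bik, A.~Danelon, J.~Draisma and R.~H.~Eggermont, \emph{Universality of high-strength tensors}, Vietnam J. Math. \textbf{50} (2022).

\bibitem[BL25]{BL25}
L.~Bittel and L.~Leone, \emph{Operational interpretation of the stabilizer entropy}, arXiv:2507.22883.

\bibitem[BDR22]{BDR}
A.~Blatter, J.~Draisma and F.~Rupniewski, \emph{A tensor restriction theorem over finite fields}, arXiv:2211.12319.

\bibitem[BSS16]{BSS16}
S.~Bravyi, G.~Smith and J.~A.~Smolin, \emph{Trading classical and quantum computational resources}, Phys. Rev. X \textbf{6} (2016), 021043.

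\bibitem[CDEST25]{CDEST25}
C.~Chiu, J.~Draisma, R.~Eggermont, T.~Seynnaeve and N.~Tairi, \emph{Topological Noetherianity of the infinite half-spin representations}, Forum Math. Sigma \textbf{13} (2025), e75.

\bibitem[DCEL09]{DCEL09}
C.~Dankert, R.~Cleve, J.~Emerson and E.~Livine, \emph{Exact and approximate unitary 2-designs and their application to fidelity estimation}, Phys. Rev. A \textbf{80} (2009), 012304.

\bibitem[DD03]{DD03}
J.~Dehaene and B.~De Moor, \emph{Clifford group, stabilizer states, and linear and quadratic operations over $\mathrm{GF}(2)$}, Phys. Rev. A \textbf{68} (2003), 042318.

\bibitem[Dra19]{Dra19}
J.~Draisma, \emph{Topological Noetherianity of polynomial functors}, J. Amer. Math. Soc. \textbf{32} (2019).

\bibitem[DE18]{DE18}
J.~Draisma and R.~H.~Eggermont, \emph{Pl\"ucker varieties and higher secants of Sato's Grassmannian}, J. Reine Angew. Math. \textbf{737} (2018).

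\bibitem[DK14]{DK14}
J.~Draisma and J.~Kuttler, \emph{Bounded-rank tensors are defined in bounded degree}, Duke Math. J. \textbf{163} (2014).

\bibitem[FCYBC04]{FCYBC04}
D.~Fattal, T.~S.~Cubitt, Y.~Yamamoto, S.~Bravyi and I.~L.~Chuang, \emph{Entanglement in the stabilizer formalism}, arXiv:quant-ph/0406168.

\bibitem[GT09]{GT09}
B.~Green and T.~Tao, \emph{The distribution of polynomials over finite fields, with applications to the Gowers norms}, Contrib. Discrete Math. \textbf{4} (2009).

\bibitem[GNW21]{GNW21}
D.~Gross, S.~Nezami and M.~Walter, \emph{Schur--Weyl duality for the Clifford group with applications: property testing, a robust Hudson theorem, and de Finetti representations}, Comm. Math. Phys. \textbf{385} (2021).

\bibitem[KZ20]{KZ20}
D.~Kazhdan and T.~Ziegler, \emph{Properties of high rank subvarieties of affine spaces}, Geom. Funct. Anal. \textbf{30} (2020).

\bibitem[KS24]{KS24}
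V.~Kliuchnikov and S.~Sch\"onnenbeck, \emph{Stabilizer operators and Barnes--Wall lattices}, arXiv:2404.17677.

\bibitem[LS22]{LS22}
B.~Lovitz and V.~Steffan, \emph{New techniques for bounding stabilizer rank}, Quantum \textbf{6} (2022); arXiv:2110.07781.

\bibitem[MT24]{MT24}
S.~Mehraban and M.~Tahmasbi, \emph{Improved bounds for testing low stabilizer complexity states}, arXiv:2410.24202.

\bibitem[NRS01]{NRS01}
G.~Nebe, E.~M.~Rains and N.~J.~A.~Sloane, \emph{The invariants of the Clifford groups}, Des. Codes Cryptogr. \textbf{24} (2001).

\bibitem[SL26]{SL26}
P.~Sinha and B.~Lovitz, \emph{Improved bounds on stabilizer extent and Clifford rank}, arXiv:2610.06819.

\end{thebibliography}

\end{document}
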